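\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Optimal estimation of large spot covariance matrices\\
with weak, time-varying factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotic risk of estimating the spot and integrated
covariance of $p$ assets from $n$ high frequency returns, when $p/n\to\gamma$
and the common factors are weak. Loadings and factor volatilities may be
stochastic, need no smoothness and may depend on the factors. If the spot
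covariance is $I+S_t$, the factor space can be learnt precisely when the
limiting norm of the quarticity operator $\int_0^1S_t\otimes S_t\,\dd t$ exceeds
$\gamma$. A single polynomial time spectral estimator attains the optimal risk
without knowing the dynamics. It can succeed where the principal components of
realised covariance carry no signal.
\end{abstract}

\section{Introduction}

This paper determines how accurately a large covariance matrix can be measured
when it moves during the sample and its factors are no stronger than the
sampling noise. We give a bound which no estimator can beat, and an estimator
which attains it.

High frequency factor analysis is well understood for pervasive factors, whose
eigenvalues diverge with the number of assets (e.g.\ A\"{\i}t-Sahalia and Xiu
(2017), Kong (2018), Pelger (2019) and Chen, Mykland and Zhang (2020)). For weak
factors, whose eigenvalues stay bounded, principal components are inconsistent
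(Paul (2007), Onatski (2012)), and what matters is the size of the limiting
error. The theory of optimal shrinkage which answers this question assumes a
constant covariance matrix. Zheng and Li (2011) showed that in high dimensions
time variation alters even the first order behaviour of realised covariance. To
our knowledge neither the weakest recoverable factor nor the least possible
error has been found under general stochastic volatility and moving loadings.

Let $Y$ be the $p$-dimensional log-price process on $[0,1]$, and write the
scaled returns as
\[
x_i=\sqrt n\,\bigl(Y_{i/n}-Y_{(i-1)/n}\bigr),\qquad i=1,\dots,n.
\]
A star denotes a transpose or adjoint, a bar denotes the integral over $[0,1]$,
and $h(x)=x/(1+x)$. For a step function $T$ whose values are positive
semidefinite $k\times k$ matrices, we study the symmetric operator
\begin{equation}\label{HT}
\mathcal H_T(U)=\frac1n\sum_{i\in\mathcal I}x_ix_i^*\,U\,h(T_{i/n})-U\bar T
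\end{equation}
on $p\times k$ matrices $U$. The set $\mathcal I$ contains all but a vanishing
fraction of the returns. The following cases connect (\ref{HT}) with earlier work.

\begin{example}\label{ex}
\textbf{(a)} \emph{Constant covariance.} If $k=1$ and $T>0$ is constant, the
eigenvectors of $\mathcal H_T$ are those of realised covariance. Their phase
transition goes back to Baik, Ben Arous and P\'ech\'e (2005) and Paul (2007).
Donoho, Gavish and Johnstone (2018) found the optimal shrinkage of the
eigenvalues.

\noindent\textbf{(b)} \emph{Fixed loadings, moving volatility.} If $k=1$ and $T$
varies, we obtain weighted principal components. Optimal weights for finitely
many groups of observations sharing a direction are studied by Hong, Yang,
Fessler and Balzano (2023) and Baharav, Nicol, Irizarry and Ma (2025).

\noindent\textbf{(c)} \emph{Moving loadings.} If $k>1$, the operator pools
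periods whose factor directions are different but correlated. The closest work
is on multi-view spiked models. Yang, Sen and Lu (2026) obtain sharp spectral
thresholds for finitely many Wigner matrices with correlated spikes, and Du, Hu
and Lepsveridze (2026) do so for two-view models, including Wishart ones.
Matrix-weighted covariances also appear in multi-index regression (e.g.\
Krzakala, Mergny and Piccolo (2026)). Limits of the mutual information for
finite rank models with a known prior are given by Miolane (2017), Reeves (2020)
and Chen, Mourrat and Xia (2022).
\end{example}

We go beyond these results in three respects. The loadings follow an unknown
random path, which may span infinitely many directions and may depend on the
factors. We find the exact risk as well as the threshold. Finally, one estimator
attains this risk for every path.

Section 2 sets out the model, and Section 3 defines the operator in terms of
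which all the limits are expressed. Section 4 treats the factor space and
Section 5 the covariance matrices. Section 6 concludes. Complete proofs are in
Section 7.

\section{Notation and models}

We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or
Hilbert--Schmidt norm, and $\|f\|_2^2=\int_0^1|f_t|^2\dd t$. Inequalities
between symmetric operators refer to their quadratic forms. Throughout
$p/n\to\gamma\in(0,\infty)$, and the number $r$ of factors is fixed.

\medskip\noindent\textbf{Assumption (H):} The prices are
\[
Y_t=Y_0+\int_0^t\Lambda_u\,\dd F_u+Z_t,
\]
where $F$ and $Z$ are standard Brownian motions of dimensions $r$ and $p$, and
$\Lambda$ is a predictable $p\times r$ process which depends on $n$. There are a
measurable process $\lambda_t:\R^r\to\ell^2$ with bounded paths, not depending
on $n$, and random linear isometries $J_n:\R^p\to\ell^2$, such that
\begin{equation}\label{conv}
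\int_0^1|J_n\Lambda_t-\lambda_t|^4\,\dd t\to0\quad\text{in probability.}
\end{equation}
The noise $Z$ is independent of $(F,\Lambda,\lambda,J_n)$.
\medskip

The spot covariance is $I+S_t$, with $S_t=\Lambda_t\Lambda_t^*$. We put
$s_t=\lambda_t\lambda_t^*$. For $a\in L^2([0,1];\R^r)$ we put
$\Lambda(a)=\int_0^1\Lambda_ta_t\,\dd t$, and likewise $\lambda(a)$. The vectors
$\Lambda(a)$ make up the factor space.

\begin{remark}
Condition (\ref{conv}) asks that the lengths of the loadings, and the angles
between them, settle down. Their orientation in $\R^p$ is arbitrary. Factor
volatility is absorbed in $\Lambda$. It can jump, be rough and show leverage
with respect to $F$.
\end{remark}

\begin{remark}\label{iid}
A standard case is that row $j$ of $\Lambda_t$ is $p^{-1/2}\beta_t(F,\omega_j)$,
where $\beta$ is bounded and predictable in $F$, and the $\omega_j$ are i.i.d.\
in a Polish space and independent of $(F,Z)$. Let $(e_l)$ be an orthonormal
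basis of $L^2$ of the law of $\omega_1$, and use it to embed that space in
$\ell^2$. The vectors $v(e)=p^{-1/2}(e(\omega_j))_{j\le p}$ satisfy
$\E|v(e)|^2=|e|^2$, and the $v(e_l)$ are asymptotically orthonormal. If $J_n$
maps their Gram--Schmidt orthonormalisation to $(e_l)$, then $J_nv(e)\to e$ in
probability for each $e$. Hence (H) holds with $\lambda_t=\beta_t(F,\cdot)$.
\end{remark}

The efficiency bounds will be proved in the following submodel, where the assets
have independent Gaussian loading paths.

\medskip\noindent\textbf{Assumption (G):} The prices are as in (H), with
$\Lambda_t=G\lambda_t$. The path $\lambda$ is bounded and deterministic, and $G$
is a $p\times\infty$ array of independent $N(0,1/p)$ variables, independent of
$(F,Z)$.
\medskip

The argument of Remark \ref{iid}, with $v(e)=Ge$ and uniform integrability,
shows that (G) implies (H). Every bounded path $\lambda$ is allowed.

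\section{The limiting overlap}

For bounded operators $A\ge0$ on $\ell^2$ define
\begin{equation}\label{Phi}
M(A)=\int_0^1\lambda_t\,h(\lambda_t^*A\lambda_t)\,\lambda_t^*\,\dd t,
\qquad \Phi(A)=h\bigl(M(A)/\gamma\bigr).
\end{equation}
For step functions, $A=\Phi(A)$ is an instance of the replica symmetric
equations of the finite rank theory cited in Example \ref{ex}(c). We also need
the quarticity operator $Q(A)=\int_0^1s_tAs_t\,\dd t$, acting on
Hilbert--Schmidt operators, and its norm
\[
q=\Bigl\|\int_0^1s_t\otimes s_t\,\dd t\Bigr\|.
\]

\begin{proposition}\label{propD}
The iterates $\Phi^j(I)$ decrease, and converge in norm to an operator
$D=D(\lambda)$. It is the largest solution of $D=\Phi(D)$, and
$0\le D\le\bar s/\gamma$, $\|D\|<1$. Moreover $D\neq0$ if and only if $q>\gamma$.
\end{proposition}

When $r=1$, $q$ is the largest eigenvalue of the kernel
$\langle\lambda_t,\lambda_u\rangle^2$ on $[0,1]^2$.

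\section{Estimation of the factor space}

\subsection{Motivation}

Suppose that $S_t=VT_tV^*$, with $T$ known and $V$ an unknown $p\times k$
isometry. Up to a constant, the Gaussian log-likelihood of the returns in
$\mathcal I$ is then $\frac n2\langle V,\mathcal H_TV\rangle$, apart from the
returns at the break points. We drop the constraint on $V$ and take leading
eigenvectors. The term $U\bar T$ in (\ref{HT}) supplies the Lagrange multiplier
under which this loses nothing. Since $T$ is unknown we try many candidates.
There is no need to choose between them, because surplus directions are harmless
as long as there are few of them.

\subsection{The estimator}

Fix a list $T^1,T^2,\dots$ containing every step function with rational break
points and rational positive semidefinite values, of every size $k$. Order it so
that $T^j$ has size at most $j$. Let $b=\lceil\log n\rceil$.

Hold back each return independently with probability $1/b$, and let $\mathcal I$
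index the others. For each $j\le b$ compute the $b$ leading eigenvectors of
$\mathcal H_{T^j}$. These are matrices with $p$ rows. Let $\hat P$ be the
orthogonal projection on the span of all their columns. Its rank is at most
$b^3$, and it requires $b$ symmetric eigenvalue problems of order at most $bp$.

\subsection{Limit theorem and efficiency bound}

\begin{theorem}\label{T1}
Under (H), for every $a\in L^2([0,1];\R^r)$,
\[
|\hat P\Lambda(a)|^2\ge\langle\lambda(a),D\lambda(a)\rangle-o_P(1).
\]
\end{theorem}

\begin{theorem}\label{T2}
Assume (G). Let $P_n$ be any orthogonal projections of rank at most $d_n=o(n)$
which are computed from the returns, possibly using $\lambda$ and independent
randomisation. Then for every $a$
\[
\limsup_{n\to\infty}\E|P_n\Lambda(a)|^2\le\langle\lambda(a),D\lambda(a)\rangle .
\]
\end{theorem}

So $\hat P$ is optimal in all directions at once. If $q>\gamma$ it captures a
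positive share of the factor space. If $q\le\gamma$ then, under (G), no method
does. The bound covers in particular the pooled output of local or weighted
principal component analyses.

\subsection{Leading examples}

Put $\varpi(\theta)=(\theta^2-\gamma)_+/(\theta^2+\gamma\theta)$. When $\bar s$
has finite rank, the leading principal components of realised covariance capture
the share $\varpi(\theta)$ of an eigenvector of $\bar S$ with limiting eigenvalue
$\theta$ (Benaych-Georges and Nadakuditi (2012)).

\begin{example}
\textbf{(Example \ref{ex}(a) continued).} If $s_t=\sum_j\theta_ju_ju_j^*$ with
orthonormal $u_j$, then $D=\sum_j\varpi(\theta_j)u_ju_j^*$ and
$q=\max_j\theta_j^2$. This is the classical answer.

\noindent\textbf{(Example \ref{ex}(b) continued).} If $s_t=\theta_tuu^*$ with
$|u|=1$, then $q=\int_0^1\theta_t^2\dd t$ is the integrated quarticity of the
factor. For $q>\gamma$ we have $D=x\,uu^*$, where $x\in(0,1)$ solves
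\[
\frac{\gamma}{1-x}=\int_0^1\frac{\theta_t^2}{1+\theta_tx}\,\dd t .
\]
The integrand is strictly convex in $\theta_t$. Hence $x>\varpi(\bar\theta)$
unless volatility is constant.

\noindent\textbf{(Example \ref{ex}(c) continued).} Let $r=1$ and
$\langle\lambda_t,\lambda_u\rangle=\sum_{j\in\mathbb Z}\nu_je^{2\pi\mathrm ij(t-u)}$,
with summable $\nu_j=\nu_{-j}\ge0$. The $\nu_j$ are the eigenvalues of $\bar s$,
whereas $q=\sum_j\nu_j^2$. The captured variance
$x=\langle\lambda_t,D\lambda_t\rangle$ is the largest root of
\[
x=\sum_j\nu_j\,h\bigl(\nu_jh(x)/\gamma\bigr).
\]
If a factor of variance $\theta$ is spread equally over $N$ frequencies,
realised covariance needs $\theta>N\sqrt\gamma$, while $\hat P$ needs only
$\theta>\sqrt{N\gamma}$. For a loading which rotates in a plane, with $\theta=2$
and $\gamma=1$, the two methods capture the shares $0$ and $1/4$.
\end{example}

\section{Spot and integrated covariance}

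Divide $(0,1]$ into $b$ equal windows and let $W(t)$ be the one containing $t$.
We form a local realised covariance of the projected returns which were held
back:
\[
\hat S_t=\frac{b^2}{n}\sum_{i\notin\mathcal I,\ i/n\in W(t)}
\hat P\,(x_ix_i^*-I)\,\hat P .
\]
Define $\rho(s)=\tr(s^2)-\tr(sDsD)$.

\begin{theorem}\label{T3}
\textbf{(a)} Under (H),
\[
\int_0^1|\hat S_t-S_t|^2\dd t\le\int_0^1\rho(s_t)\,\dd t+o_P(1),\qquad
\Bigl|\int_0^1\hat S_t\,\dd t-\bar S\Bigr|^2\le\rho(\bar s)+o_P(1).
\]
\textbf{(b)} Under (G), with infima over all estimators, including those which
know $\lambda$,
\[
\inf_{\check S}\E\int_0^1|\check S_t-S_t|^2\dd t\to\int_0^1\rho(s_t)\,\dd t,
\qquad \inf_{\check C}\E|\check C-\bar S|^2\to\rho(\bar s).
\]
The risks of $\hat S$ and $\int_0^1\hat S_t\,\dd t$ converge to the same limits.
\end{theorem}

\begin{remark}
In Example \ref{ex}(a), $\rho=\sum_j\theta_j^2\{1-\varpi(\theta_j)^2\}$, the
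Frobenius loss of the optimal shrinker of Donoho, Gavish and Johnstone (2018).
In general $D$ depends on the whole path. The timing of the returns is therefore
informative even when only the integrated covariance is wanted.
\end{remark}

\section{Conclusion}

We have found the least asymptotic error in estimating a large spot covariance
matrix with weak, moving factors. Whether anything can be learnt is decided by
the quarticity, and how much by equation (\ref{Phi}). To first order, ignorance
of the dynamics costs nothing, and leverage does not raise the error.

Several questions remain. We have taken the idiosyncratic variances as known and
equal, and have left out drift, price jumps and market microstructure noise. The
bound is shown to be sharp under (G); known sparsity of the loadings, or a known
form of leverage, might allow a smaller error. Lastly, the exhaustive list of
step functions is an asymptotic device which gives no rate of convergence. In
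applications one would want a short list suited to the data.

\section{Proofs}

\subsection{Strategy for the proofs}

For Theorem \ref{T1} we freeze the loadings on a partition and cut them down to
finitely many directions, which makes the returns Gaussian. In the Gaussian
model we construct an approximate eigenvector of $\mathcal H_T$ with eigenvalue
$\gamma$. The main obstacle is that the number of directions grows as the
approximation improves. We therefore need a gap between $\gamma$ and the noise
spectrum which does not shrink. It comes from a strict inequality for the
infinite dimensional path, Lemma \ref{Lgap}.

For Theorem \ref{T2} we remove one return, or one asset, and show that what it
adds is asymptotically a linear Gaussian observation. The two cases give the two
maps in (\ref{Phi}). Theorem \ref{T3} follows from the first two.

\subsection{Notational conventions}

We abbreviate ``with probability tending to one'' to w.h.p. For a deterministic
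path, $K\ge1$ is a bound for $|\lambda_t|^2$. The function
$h(A)=I-(I+A)^{-1}$ is operator monotone and concave on $A\ge0$, and
$h(A+uI)\le h(A)+uI$ for $u\ge0$. Hence $M$ and $\Phi$ are monotone, and
\begin{equation}\label{mono}
M(\tau A)\ge\tau M(A)\quad(0\le\tau\le1),\qquad M(A+uI)\le M(A)+K^2uI .
\end{equation}
For $0\le s\le KI$ and $-(2K)^{-1}I\le A\le I$ put
\[
\phi(s,A)=s^{1/2}(I+s^{1/2}As^{1/2})^{-1}s^{1/2}=s(I+As)^{-1}.
\]
Then $M(A)=\int_0^1\{s_t-\phi(s_t,A)\}\dd t$, which extends $M$ to this range of
$A$. We have $0\le\phi\le2s$. The function $\phi$ is Lipschitz in $s$ with a
constant depending only on $K$. Its derivative in $A$ in the direction $\Delta$
is $-\phi\Delta\phi$. With $w=h(s)$,
\begin{equation}\label{ids}
sA\phi=\phi As=s-\phi,\qquad \phi(s,I-B)=w(I-Bw)^{-1}.
\end{equation}

\subsection{Properties of $D$}

\begin{proof}[Proof of Proposition \ref{propD}]
As $\Phi(I)\le I$, the iterates decrease. For $j\ge1$ they lie below the trace
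class operator $\bar s/\gamma$, so they converge in trace norm. The limit is a
fixed point, whence $\|D\|<1$. By monotonicity it dominates every $A\ge0$ with
$A\le\Phi(A)$. The fixed point equation can be written
\begin{equation}\label{fp}
M(D)=\gamma D(I-D)^{-1}.
\end{equation}
Since $M(D)\le Q(D)$, $D\ne0$ implies
$\gamma|D|^2<\gamma\tr\{D^2(I-D)^{-1}\}\le q|D|^2$.

Conversely let $q>\gamma$. The operator $Q$ is compact, positive semidefinite
and commutes with taking adjoints. After complexification it has a Hermitian
leading eigenvector $A$ which is real or purely imaginary. As $Q$ preserves
positivity, replacing $A$ by its real modulus $(A^2)^{1/2}$ does not decrease
$\langle A,Q(A)\rangle$. So we may take $A\ge0$, $\|A\|=1$, $Q(A)=qA$. For small
$\epsilon>0$,
\[
M(\epsilon A)\ge\frac{\epsilon qA}{1+K\epsilon}
\ge\gamma\epsilon A(I-\epsilon A)^{-1}.
\]
Thus $\Phi(\epsilon A)\ge\epsilon A$, and $D\ge\epsilon A$.
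\end{proof}

\begin{lemma}\label{Lgap}
Let $\lambda$ be a bounded deterministic path with $D\ne0$, and let
$\mathbb H_+=(\ker D)^\perp$. For almost all $t$, $s_t$ leaves $\mathbb H_+$ and
$\ker D$ invariant. For $\tau\in(0,1)$ and all sufficiently small $\delta>0$,
the operator $D^\circ=\tau D-\delta I$ satisfies
\[
\mathcal E(D^\circ):=M(D^\circ)-\gamma D^\circ(I-D^\circ)^{-1}
\ge\tfrac18\gamma\delta I\quad\text{on }\mathbb H_+ .
\]
\end{lemma}

\begin{proof}
If $De=0$ then $M(D)e=0$ by (\ref{fp}). So $h(\lambda_t^*D\lambda_t)\lambda_t^*e=0$,
and hence $Ds_te=0$, for almost all $t$. Separability and symmetry give the
invariance.

By (\ref{mono}) and (\ref{fp}),
\[
\mathcal E(\tau D)\ge\gamma\tau D\{(I-D)^{-1}-(I-\tau D)^{-1}\}
\ge\gamma\tau(1-\tau)D^2 .
\]
For $0\le u\le(2K)^{-1}$ we have $\phi^2\le\|\phi\|\phi\le4Ks$, and so
\[
\frac{\dd}{\dd u}\mathcal E(\tau D-uI)
=\gamma\{(1+u)I-\tau D\}^{-2}-\int_0^1\phi(s_t,\tau D-uI)^2\dd t
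\ge\frac\gamma4I-4K\bar s .
\]
There is $c<\infty$ with $4K\bar s\le\frac\gamma8I+cD^2$ on $\mathbb H_+$.
Otherwise there would be unit vectors $e_j\in\mathbb H_+$ with $De_j\to0$ and
$4K\langle e_j,\bar se_j\rangle\ge\gamma/8$. Such vectors tend weakly to zero,
which contradicts the compactness of $\bar s$. The claim follows once
$\delta\le(2K)^{-1}$ and $c\delta\le\gamma\tau(1-\tau)$.
\end{proof}

\subsection{Some auxiliary estimates for Gaussian returns}\label{gauss}

Fix positive semidefinite step functions $T$ and $T^-$, of sizes $k$ and $d-k$,
with $\tr T_t\le K$. In this subsection the returns are independent, centred and
Gaussian. We write them as $(y_i,z_i)$, where $y_i\in\R^d$ has covariance
$I+(T_{i/n}\oplus T^-_{i/n})$ and $z_i\in\R^{p-d}$ is standard and independent
of $y_i$. Sums run over $\mathcal I$, on which we condition.

Put $w_i=h(T_{i/n})$, $\phi_t(B)=\phi(T_t,I-B)$ and
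\[
\mathcal A(B)=\gamma B^{-1}+\bar\phi(B),\qquad A_0=\gamma I+\bar T .
\]
We assume that there are $g>0$ and a matrix $0<B^\circ\le(1+(2K)^{-1})I$ with
\begin{equation}\label{super}
\mathcal A(B^\circ)\le A_0-gI .
\end{equation}
Let $w\otimes C$ act on matrices by $U\mapsto CUw$. Then
$\gamma-\mathcal H_T=A_0\otimes I-\mathcal W$, where
$\mathcal W=n^{-1}\sum w_i\otimes x_ix_i^*$. The splitting of $x_i$ divides
$\mathcal W$ into blocks $\mathcal W_{yy},\mathcal W_{yz},\mathcal W_{zy},\mathcal W_{zz}$.

We use one result from random matrix theory. Let $\mathbf X$ be a symmetric
$N\times N$ matrix with jointly Gaussian entries, and put
$\mathbf X_0=\mathbf X-\E\mathbf X$. Let $\sigma^2=\|\E\mathbf X_0^2\|$, and let
$v^2$ be the norm of the covariance matrix of the entries. Write $\mu_{\max}$
for the largest eigenvalue. For any deterministic $\Theta>0$ and $t\ge0$, with
probability at least $1-e^{-t^2}$,
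\begin{equation}\label{bbv}
\mu_{\max}(\mathbf X)\le
\mu_{\max}\bigl(\E\mathbf X+\Theta^{-1}+\E[\mathbf X_0\Theta\mathbf X_0]\bigr)
+C\{(v\sigma)^{1/2}(\log N)^{3/4}+vt\},
\end{equation}
where $C$ is universal. This is Theorem 2.1 of Bandeira, Boedihardjo and van
Handel (2023), combined with the formula of Lehner (1999) in the form given by
Bandeira, Cipolloni, Schr\"oder and van Handel (2024, Section 1.2).

\begin{lemma}\label{Ledge}
W.h.p.\ $\mathcal W_{zz}\le(A_0-\frac g2I)\otimes I$.
\end{lemma}

\begin{proof}
Let $\mathbf U$ be the row of blocks $n^{-1/2}w_i^{1/2}\otimes z_i$, so that
$\mathcal W_{zz}=\mathbf U\mathbf U^*$. Apply (\ref{bbv}) to
\[
\mathbf X=\begin{pmatrix}-\mathcal A(B^\circ)\otimes I&\mathbf U\\ \mathbf U^*&-I\end{pmatrix},
\qquad
\Theta=\Bigl(\frac{n}{p-d}B^\circ\otimes I\Bigr)\oplus
\bigoplus_i\bigl(I-w_i^{1/2}B^\circ w_i^{1/2}\bigr)^{-1}.
\]
Here $\sigma=O(1)$ and $v=O(n^{-1/2})$. The matrix on the right of (\ref{bbv})
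is block diagonal. Its lower block is zero. Its upper block is
\[
\Bigl\{\frac{p-d}n(B^\circ)^{-1}+\frac1n\sum_i\phi_{i/n}(B^\circ)
-\mathcal A(B^\circ)\Bigr\}\otimes I,
\]
which tends to zero. So for each $\epsilon>0$, w.h.p.\ $\mathbf X\le\epsilon I$.
Taking a Schur complement gives
$\mathbf U\mathbf U^*\le(1+\epsilon)(\mathcal A(B^\circ)+\epsilon I)\otimes I$.
\end{proof}

We work on the event of Lemma \ref{Ledge}. For $A\ge A_0$ the resolvent
$\mathcal R(A)=(A\otimes I-\mathcal W_{zz})^{-1}$ is positive, with norm at most
$2/g$. Let $B_n(A)$ be $n^{-1}$ times its partial trace over $\R^{p-d}$. This
$k\times k$ matrix is Lipschitz in $A$, uniformly in $n$, and is at least
$\frac{p-d}nA^{-1}$.

\begin{lemma}\label{Lres}
Fix $A\ge A_0$ and put $B=B_n(A)$. Then $B\le B^\circ$ w.h.p., and
\begin{align}
\mathcal A(B)&=A+o_P(1),\label{mde}\\
\mathcal W_{yy}+\mathcal W_{yz}\mathcal R(A)\mathcal W_{zy}
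&=\int_0^1\phi_t(B)\otimes\{I+(T_t\oplus T_t^-)\}\,\dd t+o_P(1).\label{schur}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $B\le B^\circ$ w.h.p. Put
$N_{ij}=n^{-1}(I\otimes z_i)^*\mathcal R(I\otimes z_j)$. Define $N_i'$ like
$N_{ii}$, but with the resolvent $\mathcal R_i$ from which the term $i$ has been
removed. This resolvent is independent of $z_i$, has norm at most $2/g$ on our
event, and differs from $\mathcal R$ by rank at most $k$. The exponential tail
bound for Gaussian quadratic forms gives $\max_i\|N_i'-B\|=o_P(1)$. The resolvent
identity gives $N_{ii}=N_i'+N_i'w_iN_{ii}$. Thus by (\ref{ids}), uniformly in $i$,
\begin{equation}\label{loo}
w_iN_{ii}=\phi_{i/n}(B)B+o_P(1),\qquad
w_i+w_iN_{ii}w_i=\phi_{i/n}(B)+o_P(1).
\end{equation}
The partial trace of $(A\otimes I-\mathcal W_{zz})\mathcal R=I$ reads
$AB-n^{-1}\sum w_iN_{ii}=\frac{p-d}nI$. Hence
$\{A-\bar\phi(B)\}B=\gamma I+o_P(1)$, which is (\ref{mde}). Since $\bar\phi$ is
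increasing in $B$, (\ref{super}) now gives
\[
B\le\gamma\{\gamma(B^\circ)^{-1}+gI\}^{-1}+o_P(1).
\]
So $B\le B^\circ-cI$ w.h.p., for a constant $c>0$ not depending on $A$.

The supposition holds at $A+uI$ for large $u$. By the improvement just obtained
and the Lipschitz property, we can lower $u$ to zero in finitely many steps. It
therefore holds at $A$.

The left side of (\ref{schur}) equals
\[
\frac1n\sum_iw_i\otimes y_iy_i^*+\frac1n\sum_{i,j}w_iN_{ij}w_j\otimes y_iy_j^* .
\]
The block matrix $(N_{ij})$ has norm $O_P(1)$. Given the $z_i$, each entry above
is therefore a Gaussian quadratic form with variance $O_P(1/n)$. Only the terms
with $i=j$ contribute to its mean, which is evaluated by (\ref{loo}).
\end{proof}

\begin{lemma}\label{Lvec}
W.h.p.\ $\mathcal H_T$ has at most $kd$ eigenvalues above $\gamma-g/2$, and
$D_n=I-B_n(A_0)$ satisfies $D_n\ge I-B^\circ$. There is a random $p\times k$
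matrix $m$, whose first $d$ rows are $\binom{D_n}{0}$, such that
\[
|(\gamma-\mathcal H_T)m|=o_P(1),\qquad m^*m=D_n+o_P(1),\qquad
|m|^2\le K/\gamma+o_P(1).
\]
\end{lemma}

\begin{proof}
The first sentence follows from Lemma \ref{Ledge}, interlacing and Lemma
\ref{Lres}. Write $B=B_n(A_0)$ and $\phi_t=\phi_t(B)$. Equation (\ref{mde}) says
\begin{equation}\label{fpn}
\bar T-\bar\phi=\gamma B^{-1}D_n+o_P(1).
\end{equation}
Let $m$ have the blocks $m_y=\binom{D_n}0$ and
$m_z=\mathcal R(A_0)\mathcal W_{zy}m_y$. The last $p-d$ rows of
$(\gamma-\mathcal H_T)m$ vanish. By (\ref{schur}), rows $k+1,\dots,d$ are
$o_P(1)$. By (\ref{schur}) and (\ref{ids}) the first $k$ rows are, up to
$o_P(1)$,
\[
D_nA_0-\int_0^1(I+T_t)D_n\phi_t\,\dd t=\gamma D_n-B(\bar T-\bar\phi),
\]
which is $o_P(1)$ by (\ref{fpn}).

To find $m_z^*m_z$ we perturb $A_0$. Define the self-adjoint map
$\mathcal L(\Delta)=\gamma B^{-1}\Delta B^{-1}-\int_0^1\phi_t\Delta\phi_t\,\dd t$.
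From (\ref{ids}), $\phi D_nTD_n\phi=T-\phi-\phi D_n\phi$. Together with
(\ref{fpn}) this gives
\begin{equation}\label{Lid}
\int_0^1\phi_tD_n(I+T_t)D_n\phi_t\,\dd t=\mathcal L(D_nB)+o_P(1).
\end{equation}
Fix a $k\times k$ matrix $C\ge0$ and a small $u>0$. Put
$\Delta=B-B_n(A_0+uC)$, which is $O(u)$. Subtracting the two equations
(\ref{mde}) gives $\mathcal L(\Delta)=uC+O(u^2)+o_P(1)$. Now consider
\[
\bigl\langle m_y,\mathcal W_{yz}\{\mathcal R(A_0)-\mathcal R(A_0+uC)\}
\mathcal W_{zy}m_y\bigr\rangle .
\]
By the resolvent identity this is $u\tr(Cm_z^*m_z)+O(u^2)$. By (\ref{schur}) and
(\ref{Lid}) it is also
\[
\tr\{\Delta\,\mathcal L(D_nB)\}+O(u^2)+o_P(1)=u\tr(CD_nB)+O(u^2)+o_P(1).
\]
W.h.p.\ the constants in $O(u^2)$ are bounded uniformly in $n$. Letting
$n\to\infty$ and then $u\to0$ yields $m_z^*m_z=D_nB+o_P(1)$. Adding
$m_y^*m_y=D_n^2$ gives $m^*m=D_n+o_P(1)$. Finally $D_n\le B^{-1}D_n$, so
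(\ref{fpn}) implies $\gamma\tr D_n\le\tr\bar T+o_P(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $f_i=\sqrt n(F_{i/n}-F_{(i-1)/n})$. We first replace stochastic integrals by
Brownian increments with frozen coefficients. This device is familiar from the
limit theory of realised variation (e.g.\ Barndorff-Nielsen, Graversen, Jacod
and Shephard (2006)). Here the frozen coefficients need not be adapted.

\begin{lemma}\label{Lfreeze}
Assume (H). For a deterministic $d\times r$ step function $\tilde\lambda$ and any
random isometries $V:\R^d\to\R^p$,
\[
\Bigl(\frac1n\sum_{i=1}^n\Bigl|\sqrt n\int_{(i-1)/n}^{i/n}\Lambda\,\dd F
-V\tilde\lambda_{i/n}f_i\Bigr|^2\Bigr)^{1/2}
\le\|\Lambda-V\tilde\lambda\|_2+o_P(1).
\]
\end{lemma}

\begin{proof}
Consider the seminorm $[U]_n=(\sum_i|\int_{(i-1)/n}^{i/n}U\,\dd F|^2)^{1/2}$,
with pathwise integrals for step functions. Only boundedly many returns meet a
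break point, so the left side is $[\Lambda-V\tilde\lambda]_n+o_P(1)$. On a fixed
partition, the law of large numbers for $f_if_i^*$ gives
$[U]_n=(1+o_P(1))\|U\|_2$, uniformly over all step functions $U$ with any number
of rows.

Let $\Lambda^N$ equal, on each interval $(j/N,(j+1)/N]$, the average of $\Lambda$
over the preceding interval, and zero on the first. By (\ref{conv}),
$\|\Lambda-\Lambda^N\|_2\to0$ in probability as $n\to\infty$ and then
$N\to\infty$. For predictable $U$, stopping and the It\^o isometry give
\[
P([U]_n>\epsilon)\le P(\|U\|_2\ge\epsilon')+(\epsilon'/\epsilon)^2 .
\]
So $[\Lambda-\Lambda^N]_n\to0$ in the same sense. Apply the first paragraph to
$\Lambda^N-V\tilde\lambda$ and use the triangle inequality.
\end{proof}

\noindent\emph{Step 1: localisation.} Fix $a$ and write
$\Psi(\lambda)=\langle\lambda(a),D(\lambda)\lambda(a)\rangle$. Each $\Phi^j(I)$
is a norm continuous function of $\lambda\in L^2$, so $\Psi$ is upper
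semicontinuous. We shall show that for each bounded deterministic path
$\lambda^0$, each $\eta>0$ and all sufficiently small $\epsilon>0$,
\begin{equation}\label{local}
P\bigl(\|\lambda-\lambda^0\|_2<\epsilon,\
|\hat P\Lambda(a)|^2<\Psi(\lambda^0)-\eta\bigr)\to0 .
\end{equation}
This suffices. Indeed, we may take $\epsilon$ so small that
$\Psi\le\Psi(\lambda^0)+\eta$ on the ball. By separability countably many such
balls cover the bounded paths, and finitely many of them contain $\lambda$ with
probability as near one as we wish.

In the rest of the proof $D$, $s$ and $K$ refer to $\lambda^0$, and we may assume
$D\ne0$. Constants $C$ depend only on $K$, $\gamma$ and $\|a\|_2$.

\medskip\noindent\emph{Step 2: a finite model with a fixed gap.} Choose $\tau$
and $\delta$ in Lemma \ref{Lgap} so that
$\langle\lambda^0(a),D^\circ\lambda^0(a)\rangle\ge\Psi(\lambda^0)-\eta/2$.
Put $g=\gamma\delta/16$. These choices are made before that of $\epsilon$.

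Approximate $\lambda^0$ in $L^2$ by a step function with rational break points,
whose values are values $\lambda_t^0$ at which the invariance in Lemma
\ref{Lgap} holds. Project it on $\R^d=\R^k\oplus\R^{d-k}\subset\ell^2$, where
$\R^k\subset\mathbb H_+$ is spanned by eigenvectors of $D$ and
$\R^{d-k}\subset\ker D$. For large enough subspaces we obtain $\tilde\lambda$
with
\[
\|\tilde\lambda-\lambda^0\|_2\le\epsilon,\qquad|\tilde\lambda_t|^2\le K,\qquad
\tilde\lambda_t\tilde\lambda_t^*=T_t\oplus T_t^- .
\]
Let $B^\circ$ be the restriction of $I-D^\circ$ to $\R^k$. Then
$A_0-\mathcal A(B^\circ)$ is the compression to $\R^k$ of $\mathcal E(D^\circ)$,
computed with $T$ in place of $s$. As $\phi$ is Lipschitz in $s$, Lemma
\ref{Lgap} gives $A_0-\mathcal A(B^\circ)\ge(2g-C\epsilon)I$. So (\ref{super})
holds for small $\epsilon$.

\medskip\noindent\emph{Step 3: comparison of the returns.} Restrict $J_n^*$ to
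$\R^d$ and write it in polar form $VR$, with $V:\R^d\to\R^p$ an isometry and
$0\le R\le I$. Since $(I-R)^2\le I-R^2$,
\[
\|V\tilde\lambda-J_n^*\tilde\lambda\|_2\le\|(I-J_nJ_n^*)\tilde\lambda\|_2
\le\|\tilde\lambda-J_n\Lambda\|_2 .
\]
From now on, statements hold on the event $\|\lambda-\lambda^0\|_2<\epsilon$,
outside a set of vanishing probability. We have
$\|\tilde\lambda-J_n\Lambda\|_2\le3\epsilon$, and hence
$\|\Lambda-V\tilde\lambda\|_2\le6\epsilon$. Define
\[
\tilde x_i=V\tilde\lambda_{i/n}f_i+\sqrt n\,(Z_{i/n}-Z_{(i-1)/n}).
\]
Complete $V$ measurably to an orthonormal basis of $\R^p$. Since $Z$ is
independent of $(F,V)$, the coordinates of the $\tilde x_i$ in this basis have
exactly the law of Section \ref{gauss}. This is true even though $V$ may depend
on $F$. So Lemma \ref{Lvec} applies to the operator $\tilde{\mathcal H}_T$ built
from the $\tilde x_i$.

Let $X$ and $\tilde X$ be the two matrices of returns. Lemma \ref{Lfreeze} gives
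$\|X-\tilde X\|\le7\epsilon\sqrt n$, and $\|\tilde X\|\le C\sqrt n$. Choose $T^j$
in the list with $\sup_t\|T_t^j-T_t\|\le\epsilon$. The first term of (\ref{HT})
has the form $n^{-1}(I\otimes X)\mathbf w(I\otimes X)^*$, where $\mathbf w$ is
block diagonal and $\|\mathbf w\|\le1$. Therefore
\[
\|\mathcal H_{T^j}-\tilde{\mathcal H}_T\|\le C\epsilon,
\]
with $C$ independent of $k$ and $d$.

\medskip\noindent\emph{Step 4: the eigenvectors.} Take $C\epsilon<g/4$. By Lemma
\ref{Lvec}, $\mathcal H_{T^j}$ has at most $kd$ eigenvalues above $\gamma-g/4$,
and $|(\gamma-\mathcal H_{T^j})m|\le C\epsilon$. Thus $m$ is within
$C\epsilon/g$ of the span of the corresponding eigenvectors. For large $n$ we
have $b\ge\max(j,kd)$, and so $|(I-\hat P)m|\le C\epsilon/g$.

Let $e$ be the component of $\tilde\lambda(a)$ in $\R^k$. Then
\[
\langle me,V\tilde\lambda(a)\rangle=\langle e,D_ne\rangle,\qquad
|me|^2=\langle e,D_ne\rangle+o_P(1).
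\]
It follows that
\[
|\hat P\Lambda(a)|^2\ge2\langle\hat Pme,\Lambda(a)\rangle-|me|^2
\ge\langle e,D_ne\rangle-C\epsilon/g
\ge\langle e,D^\circ e\rangle-C\epsilon/g .
\]
Since $D^\circ=-\delta I$ on $\R^{d-k}$, we have
$\langle e,D^\circ e\rangle\ge\langle\tilde\lambda(a),D^\circ\tilde\lambda(a)\rangle
\ge\Psi(\lambda^0)-\eta/2-C\epsilon$. As $g$ does not depend on $\epsilon$, this
proves (\ref{local}).\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

We use the cavity method, with a small amount of side information to decorrelate
the posterior law, in the manner of Montanari (2008) and Miolane (2017). The
following lemma serves for both returns and assets.

\begin{lemma}\label{Lcav}
Let $U:\ell^2\to\R^N$ be random with $\E|U|^2<\infty$, and let $\mathcal C$ be a
$\sigma$-field. Let $\zeta$ be a standard Gaussian sequence and $z$ a standard
Gaussian vector, with $\zeta$, $z$ and $(U,\mathcal C)$ independent. Put
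\[
\hat U=\E[U\mid\mathcal C],\qquad\Omega=\Cov(U\zeta\mid\mathcal C,\zeta),\qquad
\hat\zeta=\E[\zeta\mid\mathcal C,U\zeta+z].
\]
For all $c,\epsilon>0$ there is $\epsilon'>0$, depending on nothing else, such
that $\E\tr\Omega\le c$ and $\E|\Omega|\le\epsilon'$ imply
\[
\E[\hat\zeta\hat\zeta^*]\le h\bigl(\E[\hat U^*\hat U]\bigr)+\epsilon I .
\]
\end{lemma}

\begin{proof}
Condition on $(\mathcal C,\zeta)$. Let $\psi_1,\psi_2$ be independent copies of
the centred vector $(U-\hat U)\zeta$, and put
$\psi_l'=\psi_l1_{\{|\psi_l|\le R\}}$. The chi-square divergence of the law of
$\psi_1'+z$ from that of $z$ is
\[
\E e^{\langle\psi_1',\psi_2'\rangle}-1
\le e^{R^2}\E|\langle\psi_1,\psi_2\rangle|\le e^{R^2}|\Omega| .
\]
So the total variation distance between the laws of
$(\mathcal C,\zeta,U\zeta+z)$ and $(\mathcal C,\zeta,\hat U\zeta+z)$ is at most
$c/R^2+(e^{R^2}\epsilon')^{1/2}$. This can be made arbitrarily small.

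For a unit vector $e$, the variable $\langle e,\zeta\rangle$ is standard normal
under both laws. Truncating it and its estimator at a fixed large level shows
that its least mean square errors under the two laws then differ by at most
$\epsilon$. Given $\mathcal C$, the second law is a linear Gaussian model with
error covariance $(I+\hat U^*\hat U)^{-1}$. The claim follows from the operator
convexity of the inverse.
\end{proof}

Under (G) we have $x_i=G\xi_i+z_i$, with standard Gaussian $z_i\in\R^p$. The
$\xi_i\in\ell^2$ are independent and $N(0,s_i^n)$, where
$s_i^n=n\int_{(i-1)/n}^{i/n}s_t\,\dd t$. Let $\zeta_j$ be $\sqrt p$ times row $j$
of $G$. We may assume $d_n\ge b^3$. Choose integers $\kappa\to\infty$ with
$\kappa^4d_n/n\to0$, and let $\Pi$ project on the first $\kappa$ coordinates of
$\ell^2$.

\medskip\noindent\emph{Step 1: side information.} Collect all the $\Pi\zeta_j$
and $\Pi\xi_i$ in a vector $\vartheta$, so that $\E|\vartheta|^2\le Cn\kappa$.
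Let $\mathcal G_v$ be generated by the returns, the independent randomisation
and $(u\vartheta+\mathsf B_u)_{u\le v}$, where $\mathsf B$ is an independent
Brownian motion. By the filtering equation (Liptser and Shiryaev (2001,
Ch.~8)), the martingale $\E[\vartheta\mid\mathcal G_v]$ has diffusion coefficient
$\Cov(\vartheta\mid\mathcal G_v)$. Hence
$\int_0^\infty\E|\Cov(\vartheta\mid\mathcal G_v)|^2\dd v\le\E|\vartheta|^2$.
Every interval of length $1/\kappa$ therefore contains a $v$ with
\begin{equation}\label{pin}
\E|\Cov(\vartheta\mid\mathcal G_v)|^2\le Cn\kappa^2 .
\end{equation}
The same holds after deleting one return or one asset, together with its part of
$\vartheta$ and of the side information.

Let hats denote expectations given $\mathcal G_v$, and define
\[
\mathsf D_v=\frac1p\sum_j\E[\hat\zeta_j\hat\zeta_j^*]\le I,\qquad
\mathsf M_v=\frac1n\sum_i\E[\hat\xi_i\hat\xi_i^*].
\]
Each summand increases with the conditioning $\sigma$-field. We claim that for
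any sequence $u\to0$,
\begin{equation}\label{rec}
\mathsf M_u\le M(\mathsf D_{u+1/\kappa})+o(1)I,\qquad
\mathsf D_u\le h(\mathsf M_{u+1/\kappa}/\gamma)+o(1)I .
\end{equation}

\noindent\emph{Step 2: deleting a return.} Delete return $i$. Choose
$v\in[u,u+1/\kappa]$ satisfying (\ref{pin}) for the reduced system, and let
$\mathcal C$ be its $\sigma$-field. Write $\xi_i=(s_i^n)^{1/2}\zeta$. The deleted
data are equivalent to $U\zeta+z$, where $U$ stacks $G(s_i^n)^{1/2}$ on the
deterministic block $\sqrt v\,\Pi(s_i^n)^{1/2}$. We have $\E\tr\Omega\le K$.
Splitting $\xi_i$ into $\Pi\xi_i$ and $(I-\Pi)\xi_i$, and applying (\ref{pin}) to
the first part, gives
\[
\E|\Omega|\le C\kappa n^{-1/2}+2\tr\{(I-\Pi)s_i^n\}.
\]
The average over $i$ of the right side tends to zero. So Lemma \ref{Lcav}
applies, with a uniform error $o(1)$, to all but $o(n)$ indices. Each of the
others contributes at most $K/n$ to $\mathsf M_u$. Further,
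\[
\E[\hat U^*\hat U]\le(s_i^n)^{1/2}(\mathsf D_{u+1/\kappa}+vI)(s_i^n)^{1/2}.
\]
For the good indices we conclude that
$\E[\hat\xi_i\hat\xi_i^*]\le s_i^n-\phi(s_i^n,\mathsf D_{u+1/\kappa})+o(1)I$.
The step function with values $s_i^n$ tends to $s$ in $L^1$, and $\phi$ is
Lipschitz in $s$. Averaging gives the first part of (\ref{rec}).

\medskip\noindent\emph{Step 3: deleting an asset.} Delete asset $j$, choose $v$
in the same way and take $\zeta=\zeta_j$. Now $U$ has the rows
$p^{-1/2}\xi_i^*$, stacked on $\sqrt v\,\Pi$. As $\E|\Pi\zeta_j|^2=\kappa$, the
same splitting gives $\E\tr\Omega\le C$ and
\[
\E|\Omega|\le C\kappa^2n^{-1/2}+C\tr\{(I-\Pi)\bar s\}\to0 .
\]
Also $\E[\hat U^*\hat U]\le\frac np\mathsf M_{u+1/\kappa}+vI$. Lemma \ref{Lcav}
gives the second part of (\ref{rec}).

\medskip\noindent\emph{Step 4: iteration.} By (\ref{mono}) and (\ref{rec}),
$\mathsf D_u\le\Phi(\mathsf D_{u+2/\kappa})+o(1)I$. Iterating $j$ times and using
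$\mathsf D_v\le I$ gives $\mathsf D_{1/\kappa}\le\Phi^j(I)+o(1)I$. Since $j$ is
arbitrary, $\mathsf D_{1/\kappa}\le D+o(1)I$.

Now fix $v\le1/\kappa$ satisfying (\ref{pin}) for the full system. For
$e\in\ell^2$ let $\hat Ge$ and $\Omega_e$ be the mean and covariance of $Ge$
given $\mathcal G_v$. We have shown that
\begin{equation}\label{mean}
\E|\hat Ge|^2=\langle e,\mathsf D_ve\rangle\le\langle e,De\rangle+o(1).
\end{equation}
Moreover $\Omega_e\le2\Omega_{\Pi e}+2\Omega_{(I-\Pi)e}$. Here
$\E|\Omega_{\Pi e}|^2\le C|e|^4\kappa^2/n$ by (\ref{pin}), and
$\E(\tr\Omega_{(I-\Pi)e})^2\le3|(I-\Pi)e|^4$. Since $|P_n|^2\le d_n$, it follows
that
\begin{equation}\label{cov}
\E|\Omega_e|^2\to0,\qquad\E\tr(P_n\Omega_e)\to0 .
\end{equation}
Finally
\begin{equation}\label{split}
\E\bigl[|P_nGe|^2\mid\mathcal G_v\bigr]\le|\hat Ge|^2+\tr(P_n\Omega_e).
\end{equation}
Taking $e=\lambda(a)$ completes the proof.\hfill$\square$

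\subsection{Proof of Theorem \ref{T3}}

\noindent\emph{Part (a).} We first show that
\begin{equation}\label{hold}
\int_0^1|\hat S_t-\hat PS_t\hat P|^2\dd t\to0\quad\text{in probability.}
\end{equation}
By stopping $\Lambda$ we may suppose, in the moment bounds below, that
$\E\int_0^1|\Lambda_t|^4\dd t$ is bounded. Write $x_i=\chi_i+z_i$ with
$\chi_i=\sqrt n\int_{(i-1)/n}^{i/n}\Lambda\,\dd F$. The
Burkholder--Davis--Gundy inequality gives $\sum_i\E|\chi_i|^4\le Cn$. On each
window we make three replacements in $\hat S_t$.

First we drop the terms containing $z_i$. The noise in the returns held back is
independent of $\hat P$ and of the $\chi_i$, and $\hat P$ has rank at most $b^3$.
The mean square error is $O(b^{10}/n)$. What remains is
$\hat P(\frac{b^2}n\sum\chi_i\chi_i^*)\hat P$, and since $|\hat PA\hat P|\le|A|$
it is enough to treat the inner sum. Second, we replace the indicator of
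$i\notin\mathcal I$ by its mean $1/b$, with mean square error $O(b^3/n)$. Third,
we replace $\chi_i\chi_i^*$ by $n\int_{(i-1)/n}^{i/n}S_t\,\dd t$. The differences
are martingale differences, so the mean square error is $O(b^2/n)$.

We are left with the average of $S$ over the window, up to an end effect of mean
square $O(b^2/n)$. By (\ref{conv}) the $L^2$ distance between these averages and
$S$ tends to zero in probability. This proves (\ref{hold}).

For any matrix $S$, $|S-\hat PS\hat P|^2=|S|^2-|\hat PS\hat P|^2$. It remains to
bound the last term from below. Place the averages of $\Lambda$ over $N$ equal
intervals side by side in a $p\times rN$ matrix $\mathbf L$, and define
$\mathbf l$ in the same way from $\lambda$. Theorem \ref{T1}, applied on a finite
net of directions, gives
\[
\mathbf L^*\hat P\mathbf L\ge\mathbf l^*D\mathbf l-o_P(1)I .
\]
The Hilbert--Schmidt norm is monotone on positive semidefinite matrices. Apply
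this to the diagonal blocks and to the whole matrix, and then let $N\to\infty$,
using (\ref{conv}). We obtain
\[
\int_0^1|\hat PS_t\hat P|^2\dd t\ge\int_0^1\tr(s_tDs_tD)\,\dd t-o_P(1),\qquad
|\hat P\bar S\hat P|^2\ge\tr(\bar sD\bar sD)-o_P(1),
\]
which proves (a).

\medskip\noindent\emph{Part (b).} Under (G) the variables
$\int_0^1|\Lambda_t|^4\dd t$ are uniformly integrable. No stopping is then
needed, and the bounds in (a) hold in expectation.

For the lower bound we give the statistician $\mathcal G_v$, with $v$ as in
(\ref{mean}). Let $e=\lambda(a)$. Theorem \ref{T1}, together with (\ref{cov}) and
(\ref{split}) for $P_n=\hat P$, shows that
$\E(\langle e,De\rangle-|\hat Ge|^2)_+\to0$. By (\ref{mean}), $|\hat Ge|^2$
therefore converges to $\langle e,De\rangle$ in $L^1$. Jensen's inequality bounds
every moment of $|\hat Ge|/|e|$, uniformly in $e$ and $n$. So by polarisation and
continuity,
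\[
\langle\hat Ge,\hat Ge'\rangle\to\langle e,De'\rangle\quad\text{in }L^2
\]
for all $e,e'$ in the closure $\mathbb H$ of the vectors $\lambda(a)$.

Let $s=\sum_le_le_l^*$, with $e_l\in\mathbb H$ and $\sum_l|e_l|^2<\infty$. The
best estimator of $GsG^*$ is its conditional mean
\[
\sum_l\bigl\{(\hat Ge_l)(\hat Ge_l)^*+\Omega_{e_l}\bigr\}.
\]
By (\ref{cov}) and the last limit, its expected squared norm tends to
$\sum_{l,l'}\langle e_l,De_{l'}\rangle^2=\tr(sDsD)$. Also
$\E|GsG^*|^2\to\tr(s^2)$. Hence the least risk tends to $\rho(s)$. This applies
to $s=\bar s$, and to $s=s_t$ for almost every $t$. Fatou's lemma gives the bound
for the integral over $t$.\hfill$\square$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

A\"{\i}t-Sahalia, Y. and D. Xiu (2017). Using principal component analysis to
estimate a high dimensional factor model with high-frequency data.
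\emph{Journal of Econometrics} 201, 384--399.

Baharav, T. Z., P. B. Nicol, R. A. Irizarry and R. Ma (2025). Stacked SVD or SVD
stacked? A random matrix theory perspective on data integration. Preprint.

Baik, J., G. Ben Arous and S. P\'ech\'e (2005). Phase transition of the largest
eigenvalue for nonnull complex sample covariance matrices.
\emph{Annals of Probability} 33, 1643--1697.

Bandeira, A. S., M. T. Boedihardjo and R. van Handel (2023). Matrix
concentration inequalities and free probability.
\emph{Inventiones Mathematicae} 234, 419--487.

Bandeira, A. S., G. Cipolloni, D. Schr\"oder and R. van Handel (2024). Matrix
concentration inequalities and free probability II. Two-sided bounds and
applications. arXiv:2406.11453.

Barndorff-Nielsen, O. E., S. E. Graversen, J. Jacod and N. Shephard (2006).
Limit theorems for bipower variation in financial econometrics.
\emph{Econometric Theory} 22, 677--719.

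Benaych-Georges, F. and R. R. Nadakuditi (2012). The singular values and vectors
of low rank perturbations of large rectangular random matrices.
\emph{Journal of Multivariate Analysis} 111, 120--135.

Chen, D., P. A. Mykland and L. Zhang (2020). The five trolls under the bridge:
principal component analysis with asynchronous and noisy high frequency data.
\emph{Journal of the American Statistical Association} 115, 1960--1977.

Chen, H.-B., J.-C. Mourrat and J. Xia (2022). Statistical inference of
finite-rank tensors. \emph{Annales Henri Lebesgue} 5, 1161--1189.

Donoho, D., M. Gavish and I. Johnstone (2018). Optimal shrinkage of eigenvalues
in the spiked covariance model. \emph{Annals of Statistics} 46, 1742--1778.

Du, H., H. Hu and S. Lepsveridze (2026). Optimal spectral algorithms for
correlated two-view models in high dimensions. arXiv:2605.19364.

Hong, D., F. Yang, J. A. Fessler and L. Balzano (2023). Optimally weighted PCA
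for high-dimensional heteroscedastic data.
\emph{SIAM Journal on Mathematics of Data Science} 5, 222--250.

Kong, X.-B. (2018). On the systematic and idiosyncratic volatility with large
panel high-frequency data. \emph{Annals of Statistics} 46, 1077--1108.

Krzakala, F., P. Mergny and V. Piccolo (2026). Spectral phase transitions in
Gaussian multi-index models. arXiv:2608.12183.

Lehner, F. (1999). Computing norms of free operators with matrix coefficients.
\emph{American Journal of Mathematics} 121, 453--486.

Liptser, R. S. and A. N. Shiryaev (2001). \emph{Statistics of Random Processes
I} (2nd ed.). Berlin: Springer.

Miolane, L. (2017). Fundamental limits of low-rank matrix estimation: the
non-symmetric case. arXiv:1702.00473.

Montanari, A. (2008). Estimating random variables from random sparse
observations. \emph{European Transactions on Telecommunications} 19, 385--403.

Onatski, A. (2012). Asymptotics of the principal components estimator of large
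factor models with weakly influential factors.
\emph{Journal of Econometrics} 168, 244--258.

Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional
spiked covariance model. \emph{Statistica Sinica} 17, 1617--1642.

Pelger, M. (2019). Large-dimensional factor modeling based on high-frequency
observations. \emph{Journal of Econometrics} 208, 23--42.

Reeves, G. (2020). Information-theoretic limits for the matrix tensor product.
\emph{IEEE Journal on Selected Areas in Information Theory} 1, 777--798.

Yang, X., S. Sen and Y. M. Lu (2026). Sharp spectral thresholds for multi-view
spiked Wigner models. arXiv:2605.19894.

Zheng, X. and Y. Li (2011). On the estimation of integrated covariance matrices
of high dimensional diffusion processes. \emph{Annals of Statistics} 39,
3121--3151.

\endgroup
\end{document}
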